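\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{\bf The optimal range for multiplicity of blow-up profiles of a quasilinear diffusion equation with weighted source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study radially symmetric self-similar blow-up profiles of
$$
u_t=\Delta u^m+|x|^{\sigma}u^p,\qquad x\in\real^N,\qquad 1<m<p\leq p_s(\sigma),
$$
where $p_s(\sigma)$ is the Sobolev exponent. For $N\geq2$ and $\sigma$ in an unspecified interval $[0,\sigma_0)$, Iagar and S\'anchez found two families of profiles, one of them with dead cores, with arbitrarily many oscillations as $p\downarrow m$. We prove that two such families exist \emph{if and only if}
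$$
\sigma<\sigma_c=\frac{2(N-1)(m-1)}{3m+1},\qquad\text{or}\qquad \sigma=\sigma_c\ \text{ and }\ N\in\{2,3\}.
$$
For $0\neq\sigma<\sigma_c$ the largest number of oscillations has the exact order $\sqrt{|\ln(p-m)|/(p-m)}$. We also show that for $N\geq4$ and $\sigma\geq\sigma_c$ there is \emph{no profile at all}, for any $p\in(m,p_s(\sigma)]$, and that in every dimension there is none for $\sigma\geq N(m-1)/(m+1)$, as those authors had suggested.
\end{abstract}

\section{Introduction}

This paper is concerned with the number of radially symmetric self-similar blow-up patterns of the equation
\begin{equation}\label{eq1}
u_t=\Delta u^m+|x|^{\sigma}u^p,\qquad (x,t)\in\real^N\times(0,T),
\end{equation}
in the range
$$
N\geq1,\qquad \sigma>\max\{-2,-N\},\qquad p>m>1,\qquad (N-2)p\leq m(N+2\sigma+2).
$$
The last inequality says that $p$ does not exceed the Sobolev exponent $p_s(\sigma)$.

For $\sigma=0$, a decreasing profile and, in dimension one, non-monotone profiles are constructed in \cite[Chapter IV]{S4}. Numerical work in higher dimensions is surveyed in \cite{DDV}. For $m=1$ and subcritical $p$, Filippas and Tertikas \cite{FT00} proved existence when $\sigma<0$ and non-existence when $\sigma>0$. In the borderline case $p=m$, Iagar and S\'anchez \cite{IS22} discovered the exponent
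$$
\sigma_c=\frac{2(N-1)(m-1)}{3m+1}
$$
and obtained compactly supported profiles for $0<\sigma<\sigma_c$. Still for $p=m$, Iagar and Lauren\c{c}ot \cite{IL22} excluded such profiles for $\sigma\geq\sigma_N$, where
\begin{equation}\label{sigmaN}
\sigma_N=\frac{N(m-1)}{m+1}\ \ (N=1,2),\qquad \sigma_3=\frac{2(m-1)}{m+1},\qquad \sigma_N=\sigma_c\ \ (N\geq4).
\end{equation}

The closest work to ours is \cite{IS24}, on $p>m$. Its main theorem gives, for $N\geq2$, a number $\sigma_0>0$ and, for $0\leq\sigma<\sigma_0$, exponents $p_k(\sigma)>m$ with the following property. For $m<p<p_k(\sigma)$ there are profiles with $0,1,\dots,k-1$ local minima, both positive at the origin and with a dead core. The number $\sigma_0$ comes from a continuity argument at $\sigma=0$, and no estimate of $p_k(\sigma)$ is given for $\sigma>0$. The same paper proves non-existence for $\sigma\geq(mN+2)/(m-1)$ and suggests that $\sigma\geq N(m-1)/(m+1)$ should suffice. We know of no later improvement of these statements. Here we find the optimal range of $\sigma$ and the order of the optimal $p_k(\sigma)$, and we lower the non-existence bound to $\sigma_N$.

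\step{Self-similar profiles.} We consider solutions $u(x,t)=(T-t)^{-\alpha}f(\xi)$, $\xi=|x|(T-t)^{-\beta}$, with
$$
\alpha=\frac{\sigma+2}{L},\qquad\beta=\frac{p-m}{L},\qquad L=\sigma(m-1)+2(p-1).
$$
The equation for $f$ is
\begin{equation}\label{ODE}
(f^m)''+\frac{N-1}{\xi}(f^m)'-\alpha f-\beta\xi f'+\xi^{\sigma}f^p=0.
\end{equation}
A \emph{profile} is a continuous function $f\geq0$ on $[0,\infty)$, $f\not\equiv0$, with $f^m\in C^1(0,\infty)$, which solves \eqref{ODE} in the integrated form
$$
\xi^{N-1}(f^m)'=\beta\xi^Nf+\int_0^{\xi}r^{N-1}\big[(\alpha-N\beta)f-r^{\sigma}f^p\big]\,dr.
$$
Nothing is required at infinity. A profile is \emph{good} if
\begin{equation}\label{tail}
\lim_{\xi\to\infty}\xi^{(\sigma+2)/(p-m)}f(\xi)\in(0,\infty).
\end{equation}
It has a \emph{dead core} if it vanishes on some $[0,\xi_0]$, $\xi_0>0$. We write $\cN(f)$ for the number of local minima of $f$ in $\{\xi>0:f(\xi)>0\}$.

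\step{Main results.} The range of multiplicity turns out to be
\begin{equation}\label{H}
\sigma<\sigma_c,\qquad\text{or}\qquad\sigma=\sigma_c\ \text{ and }\ N\in\{2,3\}.
\end{equation}

\begin{theorem}[Existence and multiplicity]\label{th.mult}
Assume \eqref{H}. There are $p_0>m$ and integers $K(p)\geq0$, with $K(p)\to\infty$ as $p\downarrow m$, such that for $m<p<p_0$ and each $j=0,1,\dots,K(p)$ there are two different good profiles $f_j$, $\widetilde f_j$ with $\cN(f_j)=\cN(\widetilde f_j)=j$. Moreover:
\begin{itemize}
\item $f_j$ has a dead core;
\item $\widetilde f_j(0)>0$ if $N\leq3$, or $\sigma\leq0$, or
\begin{equation}\label{P}
(\sigma+2)(2N-6-\sigma)(2N-2+\sigma)\leq\frac{16m(3m+1)(mN-N+2)}{(m+1)(m-1)^2}\,(\sigma_c-\sigma);
\end{equation}
\item if $\sigma<\sigma_c$, then $K(p)\geq c\sqrt{|\ln(p-m)|/(p-m)}$, with $c=c(m,N,\sigma)>0$.
\end{itemize}
\end{theorem}

For $N\geq4$, inequality \eqref{P} is strict at $\sigma=0$, so it covers an explicit interval of positive $\sigma$. Some restriction of this kind is necessary, see the remarks at the end of Section \ref{sec.mult}. Neither the range \eqref{H} nor, for $\sigma\neq0$, the growth of $K(p)$ can be improved.

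\begin{theorem}[Optimality]\label{th.upper}
There are $p_0>m$ and $C$, depending on $m,N,\sigma$, such that for $m<p<p_0$:
\begin{itemize}
\item[(a)] if $\sigma\neq0$, every profile has $\cN(f)\leq C\sqrt{|\ln(p-m)|/(p-m)}$;
\item[(b)] if $\sigma>\sigma_c$, every profile has $\cN(f)\leq C$;
\item[(c)] if $N=1$ and $\sigma=\sigma_c=0$, no good profile has a dead core.
\end{itemize}
\end{theorem}

Let now $p_k(\sigma)$ be the largest number such that good profiles with $0,\dots,k-1$ minima exist for all $p\in(m,p_k(\sigma))$. The two theorems give
$$
p_k(\sigma)-m\asymp\frac{\ln k}{k^2}\quad\text{as }k\to\infty,\qquad\text{for }0\neq\sigma<\sigma_c.
$$
The unweighted equation is therefore exceptional, since $p_k(0)-m\geq(m-1)/(k-1)$ for large $k$ by \cite[Theorem 1.1]{IS24}.

The remaining case $\sigma=\sigma_c$, $N\geq4$, is part of our last result, in which $p$ need not be close to $m$.

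\begin{theorem}[Non-existence]\label{th.non}
Let $\sigma>0$ and $m<p\leq p_s(\sigma)$. There is no profile if $\sigma\geq\sigma_N$, with $\sigma_N$ given by \eqref{sigmaN}. There is also none if
\begin{equation}\label{curve}
\frac{\sigma}{N+\sigma}\geq\frac{\big(\sqrt{p+m-2}-\sqrt{p-m}\big)^2}{4p}.
\end{equation}
\end{theorem}

Since $\sigma_N\leq N(m-1)/(m+1)$, this answers the question in \cite{IS24}. For $N\geq4$ it is sharp: a profile exists for some $p\in(m,p_s(\sigma)]$ if and only if $\sigma<\sigma_c$.

\step{What is left open.} For $N\leq3$ we do not locate the value in $[\sigma_c,\sigma_N]$ at which the last profile disappears. We do not claim that \eqref{P} is optimal, nor that there are only two profiles for each $j$. We also do not revisit the existence, for special values of $p$, of profiles vanishing only at the origin \cite{IS24}.

\step{Organization of the paper.} Section \ref{sec.local} sets up the shooting problem, with the phase variables and the no-return property of \cite{IS24}. Section \ref{sec.osc} turns \eqref{ODE} into an oscillator. For $p$ near $m$ and $\sigma<\sigma_c$, its friction is first positive and then negative. The limit $p=m$ is treated in Section \ref{sec.prep}. Theorem \ref{th.mult} is proved in Section \ref{sec.mult}. As in \cite{IS24}, we perturb from $p=m$ and detect profiles by jumps in an oscillation count. The difference is that we shoot from points far from the origin, so that no smallness of $\sigma$ is needed. Theorems \ref{th.upper} and \ref{th.non} are proved in Sections \ref{sec.upper} and \ref{sec.non}. The latter depends only on Section \ref{sec.local}.

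\section{The dynamical system. Local analysis}\label{sec.local}

We put $v=f^m$ and
$$
n=N-2,\quad\theta=\frac1m,\quad\tau=1-\theta,\quad\omega=\frac{\tau}{2-\tau}=\frac{m-1}{m+1},\quad q=\frac pm,\quad\delta=q-1,\quad\gamma=\frac{\sigma+2}{\delta}.
$$
We also allow $p=m$, in which case $\delta=\beta=1/\gamma=0$. Equation \eqref{ODE} reads
\begin{equation}\label{eqv}
v''+\Big(\frac{N-1}{\xi}-\beta\theta\xi v^{-\tau}\Big)v'=\alpha v^{\theta}(1-\Omega),\qquad\Omega=\frac{\xi^{\sigma}v^{q-\theta}}{\alpha}.
\end{equation}
A \emph{solution with data} $(\xi_0,A)\in[0,\infty)^2$ is a positive solution of \eqref{eqv} on a maximal interval $(\xi_0,\xi_1)$ with $v\to A$ and $\xi^{N-1}v'\to0$ as $\xi\downarrow\xi_0$. Setting $g(r,v)=(\alpha-N\beta)v^{\theta}-r^{\sigma}v^q$, it satisfies
\begin{equation}\label{int}
v'(\xi)=\beta\xi v^{\theta}-\beta\xi^{1-N}\xi_0^NA^{\theta}+\int_{\xi_0}^{\xi}(r/\xi)^{N-1}g(r,v(r))\,dr.
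\end{equation}
Since $\theta<1$, $v$ cannot blow up. Hence either $\xi_1=\infty$, and we call $v$ \emph{global}, or $v(\xi_1)=0$ and $v'(\xi_1)\leq0$ exists. On each component of its positivity set, a profile gives a solution with $\xi_0A=0$.

By \eqref{eqv}, $\Omega\geq1$ at local maxima of $v$ and $\Omega\leq1$ at local minima. At a degenerate critical point, $\Omega=1$ and $v'''=-\sigma\xi^{\sigma-1}v^q$. Reading \eqref{eqv} as a linear equation for $v'$, we also see that, starting from $\xi_0$ or from a critical point,
\begin{equation}\label{sign}
v'>0\ \text{ as long as }\ \Omega<1,\qquad v'<0\ \text{ as long as }\ \Omega>1.
\end{equation}
(If $A=0$ only the first statement is used, and one starts from points near $\xi_0$ where $v'>0$.)

\begin{lemma}[The shooting problem]\label{lem.cauchy}
Let $m\leq p<m+(\sigma+2)/N$ and $(\xi_0,A)\in[0,\infty)^2$, with $(\xi_0,A)\neq(0,0)$ if $\sigma\leq0$. There is a unique solution with these data. Extended by $A$ to $[0,\xi_0]$, it depends continuously on $(\xi_0,A,p,\sigma)$, locally uniformly in $[0,\xi_1)$ and in $C^2_{\rm loc}(\xi_0,\xi_1)$. If $\xi_1<\infty$ and $v'(\xi_1)<0$, then nearby solutions also vanish near $\xi_1$, with derivative close to $v'(\xi_1)$ there.
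\end{lemma}

\begin{proof}
For $A>0$, apply the contraction principle to \eqref{int}. The last assertion holds because $\xi^{N-1}v'-\beta\xi^Nv^{\theta}$ has bounded derivative near $\xi_1$.

It remains to consider data close to some $(\xi_0,0)$. Note that $\alpha>N\beta$. On a fixed short interval, \eqref{int} makes $v$ so small that $\Omega\leq1/2$, $g$ is increasing in $v$, and $g\geq cv^{\theta}$. By \eqref{sign}, $v'>0$ there, and so
$$
v'\geq\frac{\alpha}{2}\int_{\xi_0}^{\xi}(r/\xi)^{N-1}v^{\theta}\,dr.
$$
We use the following comparison. Let $\mathcal T$ be an order-preserving Volterra operator, $v'\geq\mathcal Tv$, $\underline v'\leq\mathcal T\underline v$, and $\underline v=0<v$ on $(\xi_0,\xi_0+h]$. Then $v-\underline v$ is nondecreasing while it is positive, so it stays positive. Taking $\underline v=c(\xi-\xi_0-h)_+^{2/\tau}$ and letting $h\to0$ gives the uniform bound $v\geq c(\xi-\xi_0)^{2/\tau}$. Letting $A\downarrow0$, we obtain a solution with $A=0$ by compactness.

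Let $v,\widetilde v$ be two solutions with $A=0$, and let $0<B<1$. For small $h$,
$$
Bg(r-h,v)\leq B^{\theta}g(r,v)\leq g(r,Bv),\qquad\frac{r-h}{\xi-h}\leq\frac r\xi .
$$
Hence $Bv(\cdot-h)$ is a subsolution of \eqref{int} and lies below $\widetilde v$. Letting $h\to0$ and $B\to1$, and exchanging the roles, we get uniqueness. Continuity follows from compactness, the lower bound and uniqueness.
\end{proof}

Let dots denote derivatives in $\eta=\ln\xi$. The functions $X=\alpha\xi^2v^{-\tau}$, $Y=\xi v'/v$ and $Z=\xi^{\sigma+2}v^{\delta}$ satisfy $\Omega=Z/X$ and
\begin{equation}\label{syst}
\dot X=X(2-\tau Y),\qquad\dot Y=X\Big(1+\frac Y\gamma\Big)-Y(Y+n)-Z,\qquad\dot Z=Z(\sigma+2+\delta Y).
\end{equation}
For $p>m$ we set $\Phi=Y+\gamma$ and $x=X/\gamma$ (the space variable does not appear again). Then
\begin{equation}\label{Phi}
\dot\Phi=x\Phi-Y(Y+n)-Z,\qquad\dot Z=\delta\Phi Z.
\end{equation}
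The next lemma extends the no-return property of \cite[Section 4]{IS24} to all data.

\begin{lemma}[No return]\label{lem.noret}
Let $m<p\leq p_s(\sigma)$. For any solution, one of the following holds:
\begin{itemize}
\item $\Phi>0$ throughout and $\xi_1=\infty$;
\item $\Phi$ changes sign exactly once, from positive to negative, $\xi_1<\infty$ and $v'(\xi_1)<0$.
\end{itemize}
In the first case, if $\Phi\to0$ and $Z\to Z_{\infty}<\infty$, then $Z_{\infty}+\gamma(\gamma-n)>0$.
\end{lemma}

\begin{proof}
The function $W=\xi^{\gamma}v$ satisfies $W^{\delta}=Z$, $\dot W=\Phi W$ and
$$
\ddot W+\Pi'(W)=(x+2\gamma-n)\dot W,\qquad\Pi(W)=W^2\Big[\frac{\gamma(\gamma-n)}2+\frac{W^{\delta}}{q+1}\Big].
$$
The condition $p\leq p_s(\sigma)$ means $2\gamma\geq n$, so the energy $\dot W^2/2+\Pi(W)$ is nondecreasing. Its initial value is zero if $\xi_0A=0$, and positive if $\xi_0A>0$, since then $\dot W=\gamma W$ initially. Thus the energy is positive on $(\xi_0,\xi_1)$.

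Now $\Pi(W)>0$ implies $\Pi'(W)>0$. This proves the last assertion and shows that every critical point of $W$ is a strict maximum. If there is none, $W$ increases and cannot vanish. After a maximum $W_M$ we have $\dot W<0$ and $\dot W^2\geq2(\Pi(W_M)-\Pi(W))$. As $\Pi<\Pi(W_M)$ on $[0,W_M)$, $W$ reaches zero in finite time with nonzero slope.
\end{proof}

In particular, a profile has a single positivity interval $(\xi_0,\infty)$, on which $\Phi>0$ and $Z$ increases. It is good exactly when $Z$ is bounded. Moreover, a sign change of $\Phi$ is irreversible and stable under perturbation. So if solutions $v_k$ converge to $v$ as in Lemma \ref{lem.cauchy}, with $p>m$ fixed, then
\begin{equation}\label{closed}
\Phi_k(\xi^k)>0,\quad\xi^k\to\bar\xi\leq\infty\qquad\Longrightarrow\qquad\bar\xi<\xi_1\ \text{ or }\ \xi_1=\infty.
\end{equation}
This applies in particular when the $\xi^k$ are critical points of $v_k$.

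\section{An oscillator. Analysis at infinity}\label{sec.osc}

In Sections \ref{sec.osc}--\ref{sec.upper}, $\delta\geq0$ is small. Constants $c,C>0$ never depend on $\delta$ or on the solution. Set
$$
a=\frac{\sigma}{q-\theta},\qquad\kappa=1+\frac{\tau a}2>0,\qquad v_*=(p-1)^{-m/(p-1)},
$$
and write $v=v_*\xi^{-a}w(s)$ with $s=v_*^{\delta/2}\xi^{\kappa}/\kappa$. Then
\begin{equation}\label{dict}
Y=-a+\kappa\frac{sw'}{w},\qquad Z=\kappa^2s^2w^{\delta},\qquad\Omega=\Big(\frac w{w_{\dagger}}\Big)^{q-\theta},\qquad w_{\dagger}^{q-\theta}=1+\beta\sigma.
\end{equation}
Using $\gamma-a=2\kappa/\delta$, the second equation in \eqref{syst} becomes
\begin{equation}\label{osc}
w''+b\,w'+w^q-w^{\theta}=\frac{\mu w}{s^2},\qquad b=\frac Ds-\frac{\delta s}2\,w^{-\tau},
\end{equation}
where
$$
\kappa D=n+\kappa-2a=N-1-\frac{(3m+1)\sigma}{2(p-1)},\qquad\kappa^2\mu=a(n-a).
$$
At $\delta=0$, $D$ has the sign of $\sigma_c-\sigma$. Note also that $v'$ has the sign of $\kappa sw'-aw$.

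Let $V(w)=\int_1^w(r^q-r^{\theta})\,dr$ and $U(w)={\rm sign}(w-1)\sqrt{2V(w)}$. We use Pr\"ufer coordinates $w'=\rho\cos\vartheta$, $U(w)=\rho\sin\vartheta$, $\rho\geq0$, for which
\begin{equation}\label{polar}
\rho\rho'=-b\,w'^2+\frac{\mu ww'}{s^2},\qquad\vartheta'=U'(w)+b\sin\vartheta\cos\vartheta-\frac{\mu w\sin\vartheta}{s^2\rho}.
\end{equation}
We have $|w-1|\leq C\rho$. For bounded $w$ we have $|U(w)|\leq C|w-1|$, and $c\leq U'\leq C$ on compact subsets of $(0,\infty)$. Fix $\rho_0>0$ such that $\rho\leq\rho_0$ implies $|w-1|\leq1/4$, and put
$$
\rho_1=\rho_0/2,\qquad E=2V(0)-\rho^2,\qquad R=\sqrt{|\ln\delta|/\delta}\quad(\delta>0).
$$

A solution is \emph{launched at} $(s_0,w_0)$ if its data correspond to $s=s_0>0$ and $w=w_0\in[0,1/2]$. A \emph{descent} is a compact interval, inside the positivity interval, with $w'<0$ in its interior and $w'=0$ at both ends.

\begin{lemma}\label{lem.desc}
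Between two consecutive local minima of $v$, some descent starts. The first of the two may be replaced by a launch point. If $\sigma\geq0$, a whole descent lies between any local maximum of $v$ and the next local minimum.
\end{lemma}

\begin{proof}
We have $w\geq w_{\dagger}$ at the maximum and $w\leq w_{\dagger}$ at the minima. If $\sigma\geq0$, then $w'\geq0$ at critical points of $v$, and the claims follow.

If $\sigma<0$, then $w'>0$ somewhere between the first minimum and the maximum, and $w'<0$ from the maximum to the second minimum. We must show that $w'$ vanishes again. Otherwise $\Omega<1$ decreases from then on, so $v$ is global and $0<Y<|a|$, by \eqref{sign} and \eqref{dict}. Then $\dot Y\geq Z(1/\Omega-1)-C\to\infty$, which is absurd.
\end{proof}

\begin{lemma}\label{lem.est}
Let $[s',s'']$ be a descent, with $s'$ larger than a suitable constant.
\begin{itemize}
\item[(a)] On the descent, $\rho\leq C$ and $w\leq C$.
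\item[(b)] If $\rho\geq s^{-3/2}$ at both ends, then $w(s')>1>w(s'')$.
\item[(c)] Let $\rho_*,d>0$, and suppose that $\rho\geq\rho_*$ and $-b\geq d(1/s+\delta s)$ on the descent. If $s'\geq S(\rho_*,d)$, then at the point $\bar s$ of the descent where $w=1$,
$$
E(\bar s)\geq c_1(1/\bar s+\delta\bar s),\qquad c_1=c_1(\rho_*,d)>0.
$$
\item[(d)] For $\delta>0$ and $\rho_*>0$ there is $\bar S(\delta,\rho_*)$ such that $\rho\geq\rho_*$ on the descent forces $s'\leq\bar S$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $w''(s')\leq0\leq w''(s'')$, the quantity $w^{\delta}-w^{-\tau}-\mu/s^2$ is nonnegative at $s'$ and nonpositive at $s''$. In particular $w(s'')\leq2$ and $\rho(s'')\leq C$. Where $\rho\geq1$, \eqref{polar} gives $\rho'\geq-C|w'|/s$. Hence $\rho(s)\leq C+Cw(s)/s'\leq C+C\rho(s)/s'$, and (a) follows. Under the hypothesis of (b), $|w^{\delta}-w^{-\tau}|\geq cs^{-3/2}>|\mu|/s^2$ at both ends, which gives (b).

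In (c) we have $E(s'')>0$, because $w(s'')<1$. By \eqref{polar},
$$
E(\bar s)\geq2\int_{\bar s}^{s''}|b|\,w'^2\,ds-\frac{|\mu|}{\bar s^2}.
$$
For a small $c$, $|w'|\geq\rho_*/2$ while $w$ falls from $1$ to $1-c\rho_*$. This passage takes a time at most $1$ and contributes at least $c\rho_*^2/2$ to $\int w'^2$, which proves (c).

For fixed $\delta>0$, part (a) shows that the hypothesis on $b$ holds when $s'$ is large. Then (d) follows from (c) and $E\leq2V(0)$.
\end{proof}

The next lemma says that, when the friction is bounded, a solution cannot linger near $w=0$.

\begin{lemma}\label{lem.linger}
Given $\rho_*,B>0$, there are $S,c>0$ such that $\int_Iw'^2\,ds\geq c$ for every closed unit interval $I\subset[S,\infty)$ on which $w>0$, $\rho_*\leq\rho\leq B$ and $|b|\leq B$.
\end{lemma}

\begin{proof}
Otherwise there are solutions and intervals $I$ going to infinity with $\int_Iw'^2\to0$. As $w''$ is bounded, $w'\to0$ uniformly, and along a subsequence $w$ tends to a constant. Integrating \eqref{osc} over $I$, we find that this constant is $0$ or $1$. The bound $\rho\geq\rho_*$ excludes $1$.

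So $P=w^{\tau/2}$ has $h=\max_IP\to0$, and it solves
$$
PP''+\Big(\frac2\tau-1\Big)P'^2+bPP'=\frac\tau2\Big(1-w^{q-\theta}+\frac{\mu P^2}{s^2}\Big).
$$
If $s_I$ is the midpoint of $I$, then $P-4h(s-s_I)^2$ has an interior maximum. There $|P'|\leq4h$ and $P''\leq8h$. The left side is then at most $Ch^2$, while the right side tends to $\tau/2$.
\end{proof}

\begin{lemma}[The tail]\label{lem.tail}
Let $\delta>0$. If $v$ is global, $w$ is eventually monotone and $\liminf_{s\to\infty}\rho>0$, then \eqref{tail} holds.
\end{lemma}

\begin{proof}
We have $\Phi>0$, and $w\to w_{\infty}\in[0,\infty]$.

Suppose $w_{\infty}=\infty$. Then $Z$ and $\Omega$ increase to infinity, and $\dot\Phi\leq n^2/4+Z(\Phi/(\gamma\Omega)-1)$. If $\Phi\leq\gamma\Omega/2$ at a late time, this persists and $\dot\Phi\leq-1$, contradicting $\Phi>0$. Otherwise $\dot\Omega=(q-\theta)(Y+a)\Omega$ is eventually at least a positive multiple of $\Omega^2$, and $\Omega$ blows up. Both cases are impossible.

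Suppose $0<w_{\infty}<\infty$. Then $w'$ is integrable and tends to zero along a sequence, so $w_{\infty}\neq1$. Divide \eqref{osc} by $s$ and integrate up to the points of this sequence. The integral of $(w^q-w^{\theta})/s$ diverges while all other terms stay bounded, a contradiction.

Hence $w$ decreases to $0$. Eventually $0<\Phi\leq\gamma-a$ and $\dot x\geq2\kappa x$, and $Z/x=\gamma\Omega\to0$. By \eqref{Phi},
$$
\Phi=\frac Zx+\frac{\dot\Phi+Y(Y+n)}{x}.
$$
The last term has bounded integral in $\eta$, as an integration by parts shows. Thus $\ln Z=o(\eta)$. It follows that $Z/x$ decays exponentially, so $\Phi$ is integrable and $Z$ is bounded.
\end{proof}

\section{Some preparatory lemmas on the limit $p=m$}\label{sec.prep}

For $\delta=0$ we have $\kappa=(\sigma+2)/2$, $\sigma=\tau a$ and $X=\kappa^2s^2w^{-\tau}$. We use a Pohozaev function of the type introduced in \cite{KL92,SW13}:
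$$
J=\xi^{n-\kappa}v^2H_0,\qquad H_0=Y^2+(n+\kappa)Y+\frac{\kappa(n+\kappa)}2+Z-(1+\omega)X.
$$
From \eqref{syst} and $(1+\omega)(2-\tau)=2$ we get
\begin{equation}\label{J}
\dot J=\xi^{n-\kappa}v^2(\Gamma-\omega\kappa DX),\qquad\Gamma=\frac{\kappa(n^2-\kappa^2)}2.
\end{equation}
At a positive zero of $v$, $J=\xi^{N-\kappa}v'^2\geq0$. Condition \eqref{H} means that $D>0$, or that $D=0$ and $\Gamma<0$. In both cases $\dot J<0$ when $X$ is large. The results of this section overlap with the analysis in \cite{IS22}. We give proofs because we need more precise information on the shape of the solutions.

\begin{lemma}\label{lem.trap}
Let $\delta=0$.
\begin{itemize}
\item[(a)] A global solution has $J<0$ at arbitrarily large $\xi$.
\item[(b)] Under \eqref{H}, the set of data of global solutions is open, and along such a solution $\rho$ is bounded at infinity.
\item[(c)] Under \eqref{H}, a solution launched at $(s_0,w_0)$ with $s_0$ large is global. If $\sigma<\sigma_c$, it has $\liminf_{s\to\infty}\rho=0$. If $\sigma=\sigma_c$, it has infinitely many local minima.
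\end{itemize}
\end{lemma}

\begin{proof}
(a) Where $H_0\geq0$, \eqref{syst} gives $\dot Y\leq C-c(Y^2+Z)$. As $Z=\xi^{\sigma+2}\to\infty$, this cannot hold for all large $\xi$, for $Y$ would reach $-\infty$ in finite time.

(b) Where $H_0\leq0$ we have $Y^2/2+Z\leq2X+C$. So there is $\bar\xi$ such that $J\leq0$ and $\xi\geq\bar\xi$ imply $\dot J<0$. From such a point on, $J$ is negative and decreasing, and $v$ cannot vanish. Together with (a) and Lemma \ref{lem.cauchy}, this gives openness. The same inequality gives $w'^2+w^2\leq Cw^{1+\theta}$ for large $s$, so $\rho$ is bounded.

(c) If $w_0>0$, then $H_0\leq C-\omega Z<0$ at the launch point. If $w_0=0$, then $J$ starts from $0$ and decreases, since $X$ is large. By the proof of (b), the solution is global.

Let $D>0$. If $\liminf\rho>0$, Lemma \ref{lem.linger} gives $\int^{\infty}w'^2s^{-1}ds=\infty$, contradicting $\rho\rho'=-Dw'^2/s+O(s^{-2})$.

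Let $D=0$. At the launch point $\rho>\rho_0$, and $\rho'\geq-C/s^2$ where $\rho\leq\rho_0$. Hence $\rho\geq\rho_1$ throughout. By Lemma \ref{lem.linger}, $\int^s|w'|$ grows at least linearly. If $v$ were eventually monotone, $\kappa w'-aw/s$ would have a fixed sign and $\int^s|w'|$ would be $O(\ln s)$.
\end{proof}

We call a point of a solution \emph{low} if $Y<-|a|$, $w<1/4$ and $X>X_*$ there, where the constant $X_*$ is fixed in the next lemma.

\begin{lemma}\label{lem.low}
Let $\delta\geq0$ be small and $X_*$ large. After a low point, either $Y<-|a|$ up to $\xi_1$, so that $v$ and $w$ decrease, or $v$ has a next critical point, which is a nondegenerate minimum with $w\leq1/2$.
\end{lemma}

\begin{proof}
While $Y<-|a|$, $w$ decreases and $X$ increases. Suppose $Y$ reaches $-|a|$. As long as $-|a|\leq Y\leq0$ and $w\leq1/2$, $X$ keeps increasing and
$$
\dot Y=X(1+Y/\gamma-\Omega)-Y(Y+n)\geq cX_*,\qquad\frac{d\ln w}{d\eta}=Y+a\leq|a|.
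$$
For large $X_*$, $Y$ therefore reaches $0$ before $w$ can double.
\end{proof}

Let $v_{\lambda}$ be the solution with data $(0,-\lambda)$ for $\lambda<0$ and, if $\sigma>0$, with data $(\lambda,0)$ for $\lambda\geq0$. We call it \emph{simple} on an interval starting at $\xi_0$ if:
\begin{itemize}
\item for $\sigma>0$, $w'$ has exactly one zero there, and $w''\neq0$ at that zero;
\item for $\sigma\leq0$, $v'<0$ there.
\end{itemize}
We call $v_{\lambda}$ \emph{admissible} if it is simple up to some low point.

Admissibility is an open condition in $(\lambda,\delta)$, and locally the same low point can be used. Away from $\xi_0$ this follows from Lemma \ref{lem.cauchy}. Near $\xi_0$ it follows from \eqref{sign}, because there $\Omega<1$ if $\sigma>0$ and $\Omega>1$ if $\sigma\leq0$, locally uniformly in the parameters. (For $\sigma=0$, simplicity forces $\Omega(0)>1$.) By Lemma \ref{lem.desc}, an admissible solution has no local minimum before that low point.

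\begin{lemma}\label{lem.interval}
Assume \eqref{H} and $\delta=0$. There are $\lambda_1<\lambda_2$ such that:
\begin{itemize}
\item $v_{\lambda}$ is admissible for $\lambda_1\leq\lambda\leq\lambda_2$;
\item $v_{\lambda_1}$ has no local minimum and vanishes with negative slope;
\item $v_{\lambda_2}$ has a local minimum.
\end{itemize}
If $N\leq3$, or $\sigma\leq0$, or \eqref{P} holds, we can take $\lambda_2<0$.
\end{lemma}

\begin{proof}
Let $\mathcal Z$ be the set of $\lambda$ for which $\xi_1<\infty$ and $v_{\lambda}$ is simple on $(\xi_0,\xi_1)$. Such solutions are admissible, since $w\to0$, $X\to\infty$ and $\liminf Y=-\infty$ at $\xi_1$.

\step{Step 1. Parameters in $\mathcal Z$.} As $A=-\lambda\to\infty$, $v/A$ solves the same problem with $\alpha$ replaced by $\alpha A^{-\tau}$. It converges to the solution of the Bessel-type equation $v''+(N-1)v'/\xi+\xi^{\sigma}v=0$ with $v(0)=1$, which vanishes with negative slope. For this limit $\dot Y<0$, because this holds near the origin and $\ddot Y=-\dot Z<0$ wherever $\dot Y=0$. Hence all very negative $\lambda$ belong to $\mathcal Z$ and have $v'(\xi_1)<0$. Let $\lambda_1$ be one of them, and set $\lambda_*=\sup\{\lambda:[\lambda_1,\lambda]\subset\mathcal Z\}$.

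\step{Step 2. Parameters outside $\mathcal Z$.} Let $\sigma\leq0$. If $v$ is decreasing, \eqref{int} gives $v\geq A/2$ on an interval $[0,l]$ independent of $A$. It then gives $v'(l)\geq cA^{\theta}-CA$, which is positive for small $A$. Hence $\lambda_*<0$.

Let $\sigma>0$. Then $\lambda_*<\infty$ by Lemma \ref{lem.trap}(c). For later use, note that
\begin{equation}\label{expo}
0\leq\kappa D=n-\kappa+2+\sigma-2a<n-\kappa+4/\tau.
\end{equation}
Condition \eqref{P} is the inequality $\Gamma\leq\omega\kappa DX_3$, where $X_3=\frac2\tau(\frac2\tau+n)$. It is automatic for $N=2,3$, since then $\Gamma<0$. Assume it, and take $\lambda=0$. By \eqref{int}, $B=\sup\xi^{-2/\tau}v$ is finite and satisfies $B\leq\alpha B^{\theta}/X_3$, that is, $X\geq X_3$. Moreover $J=O(\xi^{n-\kappa+4/\tau})\to0$ at the origin. By \eqref{J}, $J$ is nonincreasing, and it would be strictly decreasing near a zero of $v$. So $v$ cannot vanish, and $0\notin\mathcal Z$.

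\step{Step 3. $\lambda_*\in\mathcal Z$.} By Lemma \ref{lem.trap}(b), $v=v_{\lambda_*}$ has $\xi_1<\infty$. If $\sigma\leq0$, then $v'\leq0$, so any critical point is degenerate. For $\sigma<0$ this would give $v'''>0$, and for $\sigma=0$ a constant solution. Both are impossible.

Let $\sigma>0$. Then $w'\geq0$ before a maximum point $s_M$ and $w'\leq0$ after it. It suffices to exclude a point $\bar s$ with $w'=w''=0$. At such a point,
$$
w-w^{\theta}=\mu w/\bar s^2,\qquad w'''=-2\mu w/\bar s^3.
$$
If $\mu=0$, then $w\equiv1$, which is impossible. If $\mu<0$, then $\bar s<s_M$ and $w<1$ up to $\bar s$. So $v'>0$ and $w'>0$ at $\bar s$ by \eqref{sign}, a contradiction.

Let $\mu>0$, so that $\bar s>s_M$. The function $\Lambda=w'/w$ solves
$$
\Lambda''+\Big(2\Lambda+\frac Ds\Big)\Lambda'+\Big(\tau w^{-\tau}-\frac D{s^2}\Big)\Lambda=-\frac{2\mu}{s^3}.
$$
At its negative minimum in $(s_M,\bar s)$ we get $\tau X>\kappa^2D$. Since $X$ increases after $s_M$, the same holds for $\bar X=X(\bar s)$. At $\bar s$ we have $Y=-a$ and $\dot Y=0$, whence
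\begin{equation}\label{H0}
H_0(\bar s)=\frac{\kappa^2D}2-\omega\bar X<\Big(\frac\tau2-\omega\Big)\bar X\leq-\frac{\omega^2}2\bar X.
\end{equation}
As $J(\xi_1)\geq0$, $J$ increases somewhere after $\bar s$, and therefore $\Gamma>\omega\kappa D\bar X$. In particular $n>\kappa$, so $J\to0$ at $\xi_0$. Now $v^2=(\alpha\xi^2/X)^{2/\tau}$, and
$$
\max_{X>0}\,(X-\bar X)X^{-2/\tau}=\omega\Big(1-\frac\tau2\Big)^{2/\tau}\bar X^{1-2/\tau}\leq\frac\omega2\,\bar X^{1-2/\tau}.
$$
Thus \eqref{J} gives, along the whole solution,
$$
\dot J\geq-\frac{\omega^2}2\,\kappa D\,\alpha^{2/\tau}\bar X^{1-2/\tau}\,\xi^{n-\kappa+4/\tau}.
$$
Integrating in $\eta$ and using \eqref{expo}, we obtain $H_0(\bar s)\geq-\omega^2\bar X/2$. This contradicts \eqref{H0}.

\step{Step 4. End of the proof.} By Step 3 and openness, there is $\lambda_2\notin\mathcal Z$, slightly larger than $\lambda_*$, such that $v_\lambda$ is admissible for all $\lambda\in[\lambda_1,\lambda_2]$. In the cases listed in the statement $\lambda_*<0$, so we can take $\lambda_2<0$. If $v_{\lambda_2}$ had no local minimum, it would be simple up to $\xi_1$ by Lemma \ref{lem.low}, hence global. Then $w<1/4$ would eventually decrease with $\rho$ bounded, contradicting Lemma \ref{lem.linger}.
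\end{proof}

\section{Existence and multiplicity. Proof of Theorem \ref{th.mult}}\label{sec.mult}

Both families come from the following statement.

\begin{proposition}\label{prop.sweep}
Assume \eqref{H} and fix $S$ large. For small $\delta>0$ there is an integer $K$, tending to infinity as $\delta\to0$ and satisfying $K\geq cR$ if $\sigma<\sigma_c$, with the following property. Let
$$
[0,1)\ni\lambda\mapsto(s_0(\lambda),w_0(\lambda))\in[S,\infty)\times[0,1/2]
$$
be continuous, with $s_0(0)=S$ and $s_0(\lambda)\to\infty$ as $\lambda\to1$. Then for each $j=0,\dots,K$, one of the solutions launched along this path is global, satisfies \eqref{tail}, and has exactly $j$ local minima after its launch point.
\end{proposition}

\begin{proof}
Let $\cN(\lambda)$ be the number of minima after the launch point. In Steps 1--3 we find $K$, $\lambda_0\in[0,1)$ and $\rho_{\delta}>0$ such that:
\begin{itemize}
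\item[(i)] for $\lambda\geq\lambda_0$, $\rho\geq\rho_{\delta}$ everywhere and all critical points of $v$ are nondegenerate;
\item[(ii)] $\cN(\lambda_0)>K$.
\end{itemize}
At a degenerate critical point, $w=w_{\dagger}$ and $\kappa sw'=aw$. So there
\begin{equation}\label{degen}
\rho\leq C(1/s+\delta).
\end{equation}

\step{Step 1. Property (i) for $\sigma<\sigma_c$.} Let $D_0>0$ be the value of $D$ at $\delta=0$. We may assume $D_0/2\leq D\leq2D_0$. Fix $\nu>0$ with $(2D_0+1)\nu<1/2$, and put
$$
S_1=\delta^{\nu-1/2},\qquad S_2=\delta^{(\nu-1)/2}.
$$
Consider the open set of $\lambda$ for which $\rho<\rho_1$ at some $s<S_1$. By Lemmas \ref{lem.trap}(c) and \ref{lem.cauchy} and the compactness of $[0,1/2]$, it contains $\lambda=0$ when $\delta$ is small, whatever the path. Let $\lambda_0<1$ be its supremum.

For $\lambda\geq\lambda_0$ we have $\rho\geq\rho_1$ when $s\leq S_1$. Where $\rho\leq\rho_1$, \eqref{polar} gives
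$$
\rho'\geq-\Big(\frac{2D_0}s-c\delta s\Big)_+\rho-\frac C{s^2}.
$$
The integral of the bracket over $(S_1,\infty)$ is at most $2D_0\ln(C\delta^{-\nu})$. By Gronwall's inequality,
$$
\rho\geq2c\,\delta^{2D_0\nu}-C/S_1\geq\rho_{\delta}:=c\,\delta^{2D_0\nu}\qquad\text{for }s\geq S_1.
$$
As $\delta\to0$, both $S_1\rho_{\delta}$ and $\rho_{\delta}/\delta$ tend to infinity. So \eqref{degen} never holds if $S$ is large and $\delta$ is small. This proves (i).

\step{Step 2. Property (ii) for $\sigma<\sigma_c$.} Where $\rho<\rho_1$ and $s<S_1$ we have $\Phi=\kappa(2/\delta+sw'/w)>0$. By \eqref{closed}, the solution with $\lambda=\lambda_0$ therefore has a point $s'\leq S_1$ with $\rho(s')=\rho_1$.

We follow this solution from $s'$ as long as $\rho\leq\rho_0$ and $s\leq R$. There $|b|$ and $1/(s^2\rho)$ are small, so $c\leq\vartheta'\leq C$. In particular, the integral of $\cos^2\vartheta$ over each unit interval is at least $c$. Also
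$$
(\ln\rho)'=-b\cos^2\vartheta+O\Big(\frac1{s^2\rho}\Big),
$$
and the error has total integral at most $C/(S\rho_1)+C/(S_1\rho_{\delta})\leq1/2$.

On $[s',S_2]$ we have $b\geq D/(2s)$. Hence $\rho$ stays below $\rho_0=2\rho_1$, and
$$
\rho(S_2)\leq C(S_1/S_2)^{c}=C\delta^{c\nu/2}.
$$
Afterwards $-b\leq C\delta s$, so up to $s=c_0R$ the function $\ln\rho$ grows by at most $1+Cc_0^2|\ln\delta|$. For a small fixed $c_0>0$ we conclude that $\rho<\rho_0$ on $[S_2,c_0R]$.

On this interval $\vartheta$ passes at least $cR$ multiples of $\pi$. At these points $w=1$, $w'=\pm\rho$ with alternating signs, and $s\rho$ is large. So $v'$ alternates in sign as well, and (ii) holds with $K\geq cR$.

\step{Step 3. The case $\sigma=\sigma_c$.} Now $D=O(\delta)$, so $b\leq0$ and $\rho'\geq-C/s^2$ wherever $\rho\leq\rho_0$ and $s\geq S$. Hence $\rho\geq\rho_1$ for all $\lambda$, and (i) holds with $\lambda_0=0$. By Lemmas \ref{lem.trap}(c) and \ref{lem.cauchy}, $\cN(0)\to\infty$ as $\delta\to0$, uniformly in $w_0\in[0,1/2]$. This gives (ii).

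\step{Step 4. Shooting.} Fix $j\leq K$. The set $\mathcal U=\{\lambda\geq\lambda_0:\cN(\lambda)>j\}$ is relatively open and contains $\lambda_0$. By Lemmas \ref{lem.desc} and \ref{lem.est}(d), for $\lambda\in\mathcal U$ the launch point and the first $j$ minima lie in $s\leq\bar S(\delta,\rho_{\delta})$. Thus $\lambda^*=\sup\mathcal U<1$ and $\cN(\lambda^*)\leq j$.

Let $\lambda\to\lambda^*$ in $\mathcal U$. By \eqref{sign} and \eqref{closed}, every finite limit of critical points is a critical point of the limit solution, inside its positivity interval. By (i), different critical points cannot merge. Hence $\cN(\lambda^*)=j$, and the $(j+1)$-th minima tend to infinity. By \eqref{closed}, the limit solution is global. No descent of it starts after $\bar S$, so $w$ is eventually monotone, and Lemma \ref{lem.tail} gives \eqref{tail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.mult}]
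Take $[\lambda_1,\lambda_2]$ from Lemma \ref{lem.interval}. By openness and compactness, the three properties listed there persist for small $\delta>0$. Fix $S$ as in Proposition \ref{prop.sweep}, so large that for small $\delta$ the starting points of all these $v_{\lambda}$, and the first minimum of $v_{\lambda_2}$, lie in $s<S$.

\step{The dead-core family.} Apply Proposition \ref{prop.sweep} to a path with $w_0\equiv0$, and extend the solutions by zero. This gives $f_0,\dots,f_K$, whose dead cores end at some $s\geq S$.

\step{The second family.} Let $\mathcal P$ be the set of $\lambda\in[\lambda_1,\lambda_2]$ for which $v_{\lambda}$ has a local minimum. By Lemma \ref{lem.low}, the first minimum $(s_0,w_0)$ is nondegenerate and has $w_0\leq1/2$. So $\mathcal P$ is relatively open and $(s_0,w_0)$ is continuous on it. Since $\lambda_1\notin\mathcal P$, the component of $\lambda_2$ has the form $(\lambda^{\circ},\lambda_2]$.

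By Lemma \ref{lem.low}, $v_{\lambda^{\circ}}$ has no critical point after its low point. It follows from \eqref{closed} that $s_0(\lambda)\to\infty$ as $\lambda\downarrow\lambda^{\circ}$, and then that $v_{\lambda^{\circ}}$ is global. Along it, $w$ eventually decreases and stays below $1/4$. By Lemma \ref{lem.tail}, it gives a good profile $\widetilde f_0$ with no minimum.

Now let $\lambda$ decrease to $\lambda^{\circ}$, starting from the smallest value at which $s_0=S$. The first minima form a path as in Proposition \ref{prop.sweep}. By uniqueness, $v_{\lambda}$ continues as the solution launched at its first minimum. We obtain good profiles $\widetilde f_{j+1}$ with exactly $j+1$ minima, for $0\leq j\leq K$.

All the $\widetilde f_j$ are positive at $s=S$, so they differ from the $f_j$. They are positive at the origin when $\lambda_2<0$.
\end{proof}

\noindent\textbf{Remarks.} 1. For $N\geq4$ and $(\sigma,p)$ close to $(\sigma_c,m)$, every profile has a dead core. Indeed, at $(\sigma_c,m)$ we have $D=0$ and $n>\kappa$, so $J$ increases from $0$. By Lemma \ref{lem.trap}(a), every solution with data $(0,A)$, $A\geq0$, then vanishes with negative slope. This property is stable under perturbation. It is also stable at $A=\infty$, because passing to $A^{-1}v(A^{-1/\gamma}\xi)$ multiplies $\alpha$ and $\beta$ by a factor at most $A^{-\tau}$. The claim follows from the compactness of $[0,\infty]$.

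2. For $N=2,3$, the construction of $\widetilde f_0$ at $\sigma=\sigma_c$ uses only conditions that are also open in $\sigma$, together with Lemma \ref{lem.tail}. So good profiles exist for some $\sigma>\sigma_c$. In these dimensions, $\sigma_N$ cannot be replaced by $\sigma_c$ in Theorem \ref{th.non}.

\section{Upper bounds. Proof of Theorem \ref{th.upper}}\label{sec.upper}

Throughout this section $v=f^m$ for a profile $f$, so $\Phi>0$ and $Z$ is increasing.

\begin{lemma}\label{lem.bounded}
Let $\sigma\neq0$. For each $S$, the number of local minima in $s\leq S$ is bounded independently of the profile and of the small $\delta$.
\end{lemma}

\begin{proof}
At these minima $w\leq w_{\dagger}$, so $Z\leq CS^2$. By the proof of Lemma \ref{lem.desc}, between two consecutive minima $Y$ crosses downwards the interval with endpoints $0$ and $-a$. We first show that $Z\geq c$ at the second of the two minima.

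Let $\sigma>0$ and $Y_0=\min\{a,(N+\sigma)/(2q)\}$. While $Y$ passes from $0$ to $-Y_0$, the function $P=-Y/Z$ starts from $0$ and satisfies
$$
\dot P\leq1-(N+\sigma+qY)P\leq1-(N+\sigma)P/2.
$$
So $Z\geq(N+\sigma)Y_0/2$ at the end of the passage.

Let $\sigma<0$. Between the first minimum and the maximum there is a point with $\Omega=1$ and $\dot\Omega\geq0$, that is, $X=Z$ and $Y\geq|a|$. Since $v$ increases up to this point, integrating \eqref{ODE} from the minimum gives $v'\leq(\alpha/N+\beta)\xi v^{\theta}$. Hence $|a|\leq Y\leq CX=CZ$.

On every later crossing we therefore have $-\dot Y\leq C+Z\leq CZ\leq C\dot Z$. Each of them increases $Z$ by at least $c$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.upper}]
For part (a), fix $S$ large and let $s_1<s_2<\cdots$ be the minima of $v$ in $[S,\infty)$. There $\kappa sw'=aw$ with $a\neq0$, so $\rho(s_i)\geq c/s_i$. Let $I_i$ be a descent starting in $(s_i,s_{i+1})$. It ends before $s_{i+2}$, if that minimum exists. If $\rho\geq s^{-3/2}$ on $I_i$, then by Lemma \ref{lem.est} it contains an interval $I_i'$ on which $1\leq w\leq C$ and $\vartheta$ passes from $\pi/2$ to $\pi$, modulo $2\pi$. On $I_i'$,
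\begin{equation}\label{speed}
|\vartheta'|\leq C+|b|.
\end{equation}

\step{Step 1. Part (a), minima in $[S,R]$.} Suppose $s_{i+2}\leq\min\{s_i+1,R\}$. Since $\rho'\geq-C\rho/s-C/s^2$ where $\rho\leq1$, we have $\rho\geq c/s$ on $I_i$. On $I_i'$ the friction is bounded, so \eqref{speed} gives $s_{i+2}-s_i\geq c$. Hence there are at most $CR$ minima in $[S,R]$.

\step{Step 2. Part (a), minima beyond $R$.} Let $s_i$ be the first of them, and let $l>i$ be such that $s_{l+1}$ exists. Every local maximum of $w$ in $(s_i,s_l)$ starts a descent. So $w\leq C$ on $[s_i,s_l]$, and therefore $-b\geq c\delta s$ there. By \eqref{polar} and Young's inequality,
$$
(\ln\rho)'\geq\frac{|b|}2\cos^2\vartheta-\frac C{\delta s^5\rho^2}.
$$
As long as $\rho\geq\rho(s_i)/2$, the last term has integral at most $C/(\delta s_i^2)\leq C/|\ln\delta|<\ln2$. So this lower bound holds on all of $[s_i,s_l]$.

Somewhere in $[s_i,s_{i+1}]$ we have $w=w_{\dagger}$, and there $\rho\geq c\delta$ because $\sigma\neq0$. Since $\rho(s_l)\leq C$, we get
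$$
\int_{s_{i+1}}^{s_l}|b|\cos^2\vartheta\,ds\leq C|\ln\delta|.
$$
On each $I_k'$ in this range, \eqref{speed} and $|b|\geq c\delta R$ give $|b|\geq c\delta R|\vartheta'|$. So each contributes at least $c\delta R$ to the integral, and
$$
l-i\leq3+\frac{C|\ln\delta|}{\delta R}=3+CR.
$$
Together with Lemma \ref{lem.bounded}, this proves (a).

\step{Step 3. Part (b), a lower bound for $\rho$.} Now $\sigma>0$, and $D\leq-c<0$ for small $\delta$. Thus $b<0$, and by \eqref{polar} the function
$$
\mathcal M=s^2\rho^2-\mu(w^2-1)
$$
is nondecreasing. Let $S$ be large, and suppose first that $S$ lies in the positivity interval. The function $w$ starts from $0$. Until it first reaches $1$, we have $\Omega<1$ and so $\kappa sw'\geq aw$. Hence either this inequality holds at $S$, or $w=1$ at an earlier point and $\mathcal M(S)\geq a^2/\kappa^2$. Since $|w^2-1|\leq C\rho(1+\rho)$, both cases give $\rho(S)\geq c_2/S$, with $c_2>0$ independent of $S$. If instead the positivity interval starts at $s_0\geq S$, then $\rho>\rho_0$ near $s_0$.

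Suppose that $\rho$ later falls from $c_2/S$ to $c_2/(2S)$, staying below $c_2/S$. Over this interval, \eqref{polar} and an integration by parts give
$$
-\frac{3c_2^2}{4S^2}\geq\mu\int\frac{(w^2-1)'}{s^2}\,ds\geq-\frac{Cc_2}{S^3},
$$
which is false for large $S$. So $\rho\geq\rho_*:=c_2/(2S)$ for $s\geq S$.

\step{Step 4. Part (b), no remote descents.} Where $w$ is bounded, $-b\geq d(1/s+\delta s)$ for some $d>0$. Take a descent starting beyond a large constant $S'$, and let $\bar s$ be as in Lemma \ref{lem.est}(c). Then
\begin{equation}\label{deficit}
E(t)\geq c_1(1/t+\delta t)
\end{equation}
holds at $t=\bar s$. We propagate this inequality backwards.

Assume it at some $t\geq S'+1$. Where $E>0$, $\rho$ is bounded and
$$
E'\leq-2dw'^2/s+C/s^2.
$$
Going back from $t$ to $t-1$, we therefore keep $E\geq\frac{c_1}2(1/t+\delta t)$. Since $E\leq2w^{1+\theta}$, the function $w$ stays positive on $[t-1,t]$, and $|b|\leq C$ there. Lemma \ref{lem.linger} now gives $E(t-1)\geq E(t)+c/t$. For large $S'$ this implies \eqref{deficit} at $t-1$.

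Iterating, we find $2V(0)\geq c\ln(\bar s/(S'+2))$. So all descents start in a fixed bounded range of $s$. By Lemma \ref{lem.desc}, all minima except possibly the last lie in this range, and Lemma \ref{lem.bounded} gives (b).

\step{Step 5. Part (c).} Here $D=\mu=0$, so $\rho^2$ increases strictly from its value $2V(0)$ at the edge of the dead core. But \eqref{tail} gives $w\to0$, hence $\liminf_{s\to\infty}\rho^2=2V(0)$, a contradiction.
\end{proof}

\section{Non-existence for all $p$. Proof of Theorem \ref{th.non}}\label{sec.non}

In this section $\sigma>0$ and $m<p\leq p_s(\sigma)$, and $\delta$ is no longer assumed small.

\subsection{A family of Pohozaev identities}

Given parameters $\ell$ and $\varepsilon>0$, set
$$
g_1=\delta-\frac{n-\ell}{\gamma},\qquad g_0=\frac{\delta n-g_1\ell}{2+3g_1-\delta},\qquad G=g_1Y+g_0-\varepsilon x,
$$
and
\begin{align*}
H&=\Phi G-\dot Y=Z+Y(Y+n)+\Phi\big(g_1Y+g_0-(1+\varepsilon)x\big),\\
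M&=(2+2g_1-\delta)Y+g_0+\ell-(1+\varepsilon)x.
\end{align*}
Differentiating \eqref{Phi} and eliminating $Z$, we find
$$
\ddot Y=(x-2Y-n+\delta\Phi)\dot Y+\Phi\big[\delta Y(Y+n)-x(\sigma+(\tau+\delta)Y)\big].
$$
Consequently
$$
\dot H=M\dot Y+\Phi\big[x(\sigma-2\varepsilon+(\tau+\delta+\varepsilon\tau)Y)-\delta Y(Y+n)\big].
$$
Substituting $\dot Y=\Phi G-H$, we arrive at
\begin{equation}\label{Poh}
\dot H+MH=\Phi\,Q,\qquad Q=Q_{20}x^2+Q_{11}xY+Q_{02}Y^2+Q_{10}x+Q_{00}.
\end{equation}
The term linear in $Y$ vanishes by the choice of $g_0$, and
\begin{gather*}
Q_{20}=\varepsilon(1+\varepsilon),\qquad Q_{02}=(2g_1-\delta)(1+g_1),\qquad Q_{00}=g_0(g_0+\ell),\\
Q_{11}=\tau+\delta-g_1-\varepsilon(2-\tau+3g_1-\delta),\qquad Q_{10}=\sigma-\varepsilon(\ell+2)-g_0(1+2\varepsilon).
\end{gather*}

For $\ell=n$ and $\varepsilon=\sigma/N$, the surface $\{H=0\}$ is the one used as a barrier in the half-space $\{Y\leq0\}$ in \cite[Section 7.2]{IS24}. The parameter $\ell$ plays the role of the power weight in \cite{IL22}. The integrating factor $\exp\int M\,d\eta$ is a nonlinear analogue of the Gaussian weight of Giga and Kohn \cite{GK85}.

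\subsection{An invariant region}

\begin{proposition}\label{prop.non}
Assume one of the following:
$$
{\rm(I)}\quad\ell=n;\qquad\qquad{\rm(II)}\quad0\leq\ell<n\leq\gamma\ \text{ and }\ g_1\geq\delta/2.
$$
If $0<\varepsilon\leq\omega$, $Q_{10}\geq0$ and $Q_{11}\leq2\sqrt{Q_{20}Q_{02}}$, then there is no profile.
\end{proposition}

\begin{proof}
In case (I), $g_1=\delta$, $g_0=0$ and $\varepsilon\leq\sigma/N$. In case (II), $g_0>0$. If $Q_{11}<0$, we decrease $\varepsilon$ until $Q_{11}=0$, which preserves all the hypotheses. Then $Q\geq0$ for $x>0$, and $Q>0$ if also $Y\geq0$.

Suppose a profile exists, positive on $(\xi_0,\infty)$. Since $\Phi>0$, \eqref{Poh} shows that $H\exp\int M\,d\eta$ is nondecreasing.

\step{Step 1. $H\geq0$ along the profile.} There are three ways to start.

If $v(0)>0$, then $x$, $Y$ and $Z$ are $O(\xi^2)$ at the origin. In case (II), $H\to\gamma g_0>0$. In case (I), $H=O(\xi^2)$ and $M\to N-2$, so $H\exp\int M\,d\eta\to0$.

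If $\xi_0>0$, the integral in \eqref{int} is $o(v^{\theta})$ as $\xi\downarrow\xi_0$, because $\xi^{\gamma}v$ increases. Hence $Y\to\infty$ and $x/Y\to\theta$. It follows that $H/Y^2\to\tau+g_1-\varepsilon\theta$, which is positive since $\varepsilon\leq\omega<\tau$.

Finally, let $\xi_0=0$ and $v(0)=0$. Near the origin $\Omega\to0$, so $v$ increases. By \eqref{int}, $v'/(\xi v^{\theta})$ lies between $\beta$ and $\alpha/N$, up to $o(1)$. Hence $\ln x$ is bounded as $\eta\to-\infty$. Let $\eta_k$ minimize $\ln x+(\eta+2k)^2/k$ on $[-3k,-k]$. Along this sequence, $(\ln x)^{\cdot}=2-\tau Y\to0$ and $\limsup\dot Y\leq0$. By \eqref{Phi},
$$
Y\to Y_3=\frac2\tau,\qquad Z\to0,\qquad\limsup x\leq x_3=\frac{Y_3(Y_3+n)}{Y_3+\gamma}.
$$
As $H$ decreases in $x$, it suffices to show that $H>0$ at the equilibrium $(x_3,Y_3,0)$. There \eqref{Poh} gives $MH=\Phi Q>0$, so we only need $M>0$.

In case (II), this follows from $x_3\leq Y_3$ and $\varepsilon<1$. In case (I), $M=(2+\delta)Y_3+n-(1+\varepsilon)x_3$. Here $x_3<Y_3+n$, and
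$$
\varepsilon x_3\leq Y_3\max\{\varepsilon,\varepsilon n/\gamma\}\leq(1+\delta)Y_3,
$$
because $\varepsilon n\leq\sigma<\delta\gamma$. So $M>0$ in both cases.

\step{Step 2. No global solution has $H\geq0$.} We now know that $\dot Y\leq\Phi G$. We work on a half-line $\eta\geq\eta_0$, with constants depending on the solution.

On each component of $\{Y>Y_3\}$, $x$ decreases. At the left end of the component, either $\eta=\eta_0$, or $\dot Y\geq0$ and hence $\varepsilon x\leq g_1Y_3+g_0$. So $x$ is bounded on $\{Y>Y_3\}$, and \eqref{Phi} shows that $Y$ is bounded above. It is also bounded below, by $-\gamma$.

Adding $\varepsilon$ times \eqref{Phi} to $\dot Y\leq\Phi G$, we get $(1+\varepsilon)\dot Y\leq C-\varepsilon Z$. So the increasing function $Z$ has a finite limit $Z_{\infty}$. Therefore $\Phi$ is integrable and $\ln x=(2+\tau\gamma)\eta+O(1)$. Next,
$$
\frac{d}{d\eta}\ln(x\Phi)\leq C-\varepsilon x,
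$$
so $x\Phi\to0$ and $\Phi\to0$. By \eqref{Phi} and Lemma \ref{lem.noret}, $\dot\Phi\to-\gamma(\gamma-n)-Z_{\infty}<0$. This contradicts $\Phi>0$.
\end{proof}

\subsection{Proof of Theorem \ref{th.non}}

Put $\zeta=\delta/\tau=(p-m)/(m-1)$. The right side of \eqref{curve} equals
\begin{equation}\label{rhs}
\frac{\tau}{4q}\big(\sqrt{\zeta+2}-\sqrt{\zeta}\big)^2.
\end{equation}

\step{Step 1. Condition \eqref{curve} and dimensions $N\leq2$.} Take $\ell=n$ and $\varepsilon=\min\{\sigma/N,\tau/(2q-\tau)\}<\omega$. Then $Q_{10}\geq0$, $Q_{02}=\delta q$ and $Q_{11}=\tau(1+\varepsilon)-2q\varepsilon$. If $\varepsilon=\tau/(2q-\tau)$, then $Q_{11}=0$. Otherwise set $r=\sqrt{q\sigma/(N+\sigma)}$. The condition on $Q_{11}$ becomes
$$
\tau-2r^2\leq2r\sqrt{\delta},\qquad\text{that is,}\qquad2r\geq\sqrt{\delta+2\tau}-\sqrt{\delta},
$$
which is \eqref{curve}. So Proposition \ref{prop.non} applies under \eqref{curve}.

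The number \eqref{rhs} is less than $\tau/2$, and $\sigma\geq N\omega$ means $\sigma/(N+\sigma)\geq\tau/2$. This settles $N\leq2$.

\step{Step 2. $N\geq3$ and $\zeta\geq1/12$.} Write $N_1=\sigma_N/\omega$ and $N_2=N-N_1$. For $N=3$, these are $N_1=2$ and $N_2=1$. For $N\geq4$, they are $N_1=2(N-1)/(2+\omega)$ and $N_2=1+\sigma_c/2$. In both cases
\begin{equation}\label{N12}
N_1\geq2,\qquad0<2N_2\leq2+\sigma_N,\qquad h:=\frac{2N_2}{N_1(1+\omega)}\leq1.
\end{equation}
For $\sigma\geq\sigma_N$ we get $\sigma/(N+\sigma)\geq\tau/(2+h)\geq\tau/3$. If $\zeta\geq1/12$, then \eqref{rhs} is at most $\tau/3$, and Step 1 applies.

\step{Step 3. $N\geq3$ and $\zeta<1/12$.} Let $\sigma\geq\sigma_N$, and choose
$$
\ell=n-(1-2\zeta)N_2,\qquad\varepsilon=\omega\chi,\qquad\chi=\frac{1-\zeta(1-\zeta)/2}{d},\qquad d=1+\zeta(1+2\omega).
$$
Then $1/2<\chi<1$. We have $\ell=N_1-2+2\zeta N_2\in[0,n)$. From the identity $\delta(1+\omega)=2\zeta\omega$ we get $\gamma>\sigma_N/\delta\geq6N_1\geq N$. By \eqref{N12}, $g_1\geq\delta(1/2+\zeta)$. So we are in case (II), with $Q_{02}\geq2\zeta\delta$.

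We check the condition on $Q_{10}$. Since $n+N_2=N_1+2N_2-2\leq N_1(1+\omega)$,
$$
g_0\leq\frac\delta4(2n-\ell)\leq\frac\zeta2\,\sigma_N(1-\zeta h),\qquad\ell+2=N_1\big(1+\zeta(1+\omega)h\big).
$$
Therefore
$$
\frac{\varepsilon(\ell+2)+g_0(1+2\varepsilon)}{\sigma_N}\leq\chi\big(1+\zeta(1+\omega)h+\zeta\omega\big)+\frac\zeta2(1-\zeta h).
$$
The right side increases with $h$ and equals $1$ at $h=1$. Hence $Q_{10}\geq0$.

We check the condition on $Q_{11}$. We have $Q_{11}\leq\tau(1-\chi)+\frac\delta2(1-2\zeta-\varepsilon)$. Using $d\geq1$ and $\chi d\geq1-\zeta/2$, we obtain
$$
\frac d\delta\,Q_{11}\leq2-\zeta+\omega\Big(\frac32+\frac{5\zeta}4\Big)\leq(2-\zeta)(1+\omega).
$$
On the other hand,
$$
2\sqrt{Q_{20}Q_{02}}\geq2\chi\sqrt{2\zeta\delta\,\omega(1+\omega)}=2\chi\delta(1+\omega)\geq\frac\delta d\,(2-\zeta)(1+\omega).
$$
Proposition \ref{prop.non} applies, and the proof is complete.\hfill$\Box$

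\end{document}
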